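\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{\bf H\"older stability up to the boundary for the Winkler subgrade coefficient in a nanoplate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
A clamped nanoplate on a Winkler foundation is loaded at one point and its deflection is measured. The subgrade coefficient is known to depend H\"older continuously on this measurement on compact subsets of the plate. We prove H\"older stability on the whole plate, for every Lipschitz domain bounded by finitely many $C^{1,\alpha}$ arcs. The fourth-order elastic tensor may be anisotropic and merely bounded, and the isotropic sixth-order tensor need only be of class $C^{1,1/2}$. The exponent is expressed through the order of vanishing of the deflection, and an example shows that it can be optimal. The main step is a doubling inequality for the sixth-order equation at a clamped boundary, corners included.

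\medskip\noindent\textbf{Mathematical Subject Classifications (2020)}: Primary: 35R30; Secondary: 35B60, 35J40, 74K20.

\medskip\noindent\textbf{Key words}: Elastic nanoplate, Winkler coefficient, H\"older stability, doubling inequality at the boundary.

\section{Introduction}

Nanoplates used as sensors or actuators are often fixed along their edge and bonded to a substrate. In Winkler's model the substrate reacts to a deflection $w$ with a force $\kappa w$ per unit area. The coefficient $\kappa\ge0$ is not directly accessible, and one would like to recover it from a static test.

In the strain gradient theory of \cite{Lam,KMZ}, a clamped nanoplate with middle surface $\Omega\subset\R^2$, loaded by a force $f>0$ at $P_0\in\Omega$, has a deflection $w$ that solves
\begin{equation}\label{eq:direct}
\begin{cases}
\divrg\divrg\big((\mathbb P+\mathbb P^h)\nabla^2w\big)-\divrg\divrg\divrg(\Q\nabla^3w)+\kappa w=f\delta_{P_0}&\text{in }\Omega,\\
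w=w_{,n}=w_{,nn}=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Let $w_1,w_2$ correspond to coefficients $\kappa_1,\kappa_2$ bounded in $L^\infty\cap H^s$, $0<s<1$, and let $\|w_1-w_2\|_{L^2(\Omega)}\le\epsilon f$. Alessandrini, Morassi, Rosset, Sincich and Vessella \cite[Theorem 4.1]{AMRSV} proved that
\begin{equation}\label{eq:old}
\|\kappa_1-\kappa_2\|_{L^2(\Omega_\sigma)}\le C\epsilon^\beta,\qquad \Omega_\sigma=\{x\in\Omega:\dist(x,\partial\Omega)>\sigma\},
\end{equation}
for isotropic tensors $\mathbb P,\mathbb P^h\in W^{2,\infty}\cap H^{2+s}$ and $\Q\in W^{3,\infty}\cap H^{3+s}$. Both $C$ and $\beta$ depend on $\sigma$, so \eqref{eq:old} gives no H\"older rate on $\Omega$. Their work follows \cite{AMRV}, on the classical plate, and \cite{Al}, on a second-order equation; see also \cite{CT}.

Theorem \ref{thm:main} improves \eqref{eq:old} in three ways.
\begin{enumerate}
\item If $\partial\Omega$ is Lipschitz and piecewise $C^{1,\alpha}$ for some $\alpha>0$, then
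\[
\|\kappa_1-\kappa_2\|_{L^2(\Omega)}\le C\epsilon^\beta .
\]
This covers rectangles and plates with re-entrant corners.
\item This estimate, and \eqref{eq:old} on any Lipschitz domain, hold when $\mathbb P+\mathbb P^h$ is only bounded and nonnegative and $\Q$ is isotropic and of class $C^{1,1/2}$.
\item One can take $\beta=s/(6+s+\nu)$, where $\nu$ bounds the order of vanishing of $w_1$. This value cannot be increased in general (Proposition \ref{prop:sharp}).
\end{enumerate}

The data see $\kappa$ only through the product $\kappa w$, so the difficulty is to bound the order of vanishing of $w$ uniformly up to the boundary. In the interior, a doubling inequality for isotropic nanoplates with $\mathbb P,\mathbb P^h\in C^{1,1}$ and $\Q\in C^{2,1}$ was proved in \cite{MRSV}; the recent uniqueness theorem \cite{MRS} for rigid inclusions works in the same class. At a clamped boundary, the results we know concern fourth-order equations and smooth boundaries. These are the three spheres and doubling inequalities of \cite{ARV,MRV}, which use a reflection, the Carleman estimate of \cite{LR}, and the doubling estimate of Liu, Tian and Yang \cite{LTY} for clamped eigenfunctions in $C^\infty$ domains. To our knowledge, no boundary doubling inequality was available for \eqref{eq:direct}. We prove one in Theorem \ref{thm:local}.

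The proof has two stages. First, a weight that increases towards the interior shows that the doubling index at radius $r$ grows more slowly than any negative power of $r$. Second, an estimate for $\Delta^3$ in a sector, which loses a fixed power of the large parameter, stops the growth at small radii. A matching of two estimates of these kinds is used in \cite{LTY} for the bi-Laplacian, with a pseudodifferential calculus at the boundary and a reflection. Our stages are proved differently. The first uses a Liouville theorem in a half-plane and needs no smoothness of the boundary beyond a small Lipschitz constant. The second uses Kondrat'ev's Mellin transform \cite{Ko} and allows corners.

Section \ref{sec:not} fixes the notation and Section \ref{sec:dir} treats the direct problem. In Section \ref{sec:inv} we state the stability theorem and derive it from the doubling inequality, which is proved in Section \ref{sec:doub}.

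\section{Notation}\label{sec:not}

Lengths are measured in units of the parameter $\rho_0$ of \cite{AMRSV}, so all norms are the standard ones. We write $B_r(x)$ for an open disc, $B_r=B_r(0)$, and
\[
[k]_{s,E}^2=\int_E\int_E\frac{|k(x)-k(y)|^2}{|x-y|^{2+2s}}\,dx\,dy .
\]
Functions in $H^3_0$ of an open set are extended by zero. For a symmetric third-order tensor $A$ we set $(\tr A)_j=\sum_iA_{iij}$. The notation $a\simeq b$ means $cb\le a\le Cb$.

Throughout, $\Omega$ is a bounded domain with $|\Omega|\le M_1$, of Lipschitz class with constant $M_0$: in each unit disc centred on $\partial\Omega$ it is, after a rigid motion, the region above a graph of Lipschitz norm at most $M_0$. We use the following standard facts, with constants depending on $M_0,M_1$. The diameter of $\Omega$ is at most $C$. For $x\in\overline\Omega$ and $r\le1$, the set $\Omega\cap B_r(x)$ contains a disc of radius $cr$, and its part within distance $\sigma r$ of $\partial\Omega$ has area at most $C\sigma r^2$. Any $y,y'\in\Omega_\sigma$ are joined by a path in $\Omega_{c\sigma}$ of length at most $C|y-y'|$.

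\begin{definition}\label{def:polygon}
Let $0<\alpha\le1$. A point $x_0\in\overline\Omega$ is \emph{regular at scale $R$} if $B_R(x_0)\subset\Omega$, or if, after a rotation and in the coordinates $x=x_0+Re^t(\cos\theta,\sin\theta)$,
\[
\Omega\cap B_R(x_0)=\Big\{t<0,\ -\frac\omega2+g_-(t)<\theta<\frac\omega2+g_+(t)\Big\},\qquad |g_\pm|+|g_\pm'|\le M_0e^{\alpha t},
\]
with Lipschitz functions $g_\pm$ and an \emph{opening} $\omega\in(0,2\pi)$.

We call $\Omega$ a \emph{$C^{1,\alpha}$ polygon} if there are a finite set $\mathcal V\subset\partial\Omega$ of vertices and $\rho_1\in(0,1]$ such that each vertex is regular at scale $\rho_1$, and each other $x\in\partial\Omega$ is regular, with opening $\pi$, at scale $\rho_1\min\{1,\dist(x,\mathcal V)\}$.
\end{definition}

Along a $C^{1,\alpha}$ arc issuing from $x_0$, the chord from $x_0$ and the tangent both deviate from the initial tangent by $O(|x-x_0|^\alpha)$. Hence every Lipschitz domain bounded by finitely many arcs that are $C^{1,\alpha}$ up to their endpoints is a $C^{1,\alpha}$ polygon. For a $C^{1,\alpha}$ domain, $\mathcal V$ is empty and $\rho_1$ depends only on the $C^{1,\alpha}$ constants. A point regular at one scale is regular at all smaller scales.

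\section{The direct problem}\label{sec:dir}

Set $\Sb=\mathbb P+\mathbb P^h$. We assume $\dist(P_0,\partial\Omega)\ge d_0>0$, $0\le\kappa\le\overline\kappa$, and the following conditions for some $\Lambda\ge1$.

\medskip\noindent\textit{i) Boundedness.} $\Sb$ is measurable, $|\Sb|\le\Lambda$, and $\Sb A\cdot A\ge0$ for symmetric matrices $A$.

\medskip\noindent\textit{ii) Isotropy and strong convexity of $\Q$.} For symmetric third-order tensors $A,B$,
\[
\Q A\cdot B=q_1\,A\cdot B+q_2\,\tr A\cdot\tr B,\qquad \Q A\cdot A\ge\Lambda^{-1}|A|^2 .
\]

\noindent\textit{iii) Regularity of $\Q$.} $\|q_j\|_{C^{1,1/2}(\overline\Omega)}\le\Lambda$ for $j=1,2$.

\medskip
The tensors of \cite[Theorem 4.1]{AMRSV} satisfy i)--iii), with $q_1=5b_1$ and $q_2=b_0-3b_1$ in the notation used there. Put $a=q_1+q_2$. Taking $A=\xi\otimes\xi\otimes\xi$ in ii) gives $a\ge\Lambda^{-1}$. When $q_1,q_2$ are affine, direct differentiation gives, in distributions,
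\begin{equation}\label{eq:affine}
\divrg\divrg\divrg(\Q\nabla^3u)=a\Delta^3u+3\nabla a\cdot\nabla\Delta^2u .
\end{equation}

A weak solution of \eqref{eq:direct} is a function $w\in H_0^3(\Omega)$ such that
\[
\cB(w,\varphi):=\int\Q\nabla^3w\cdot\nabla^3\varphi+\Sb\nabla^2w\cdot\nabla^2\varphi+\kappa w\varphi=f\varphi(P_0)
\]
for all $\varphi\in H^3_0(\Omega)$. Since $w$ is proportional to $f$, we take $f=1$ in all proofs. The next statement is essentially \cite[Proposition 3.1 and Lemma 3.2]{AMRSV}.

\begin{prop}\label{prop:direct}
Problem \eqref{eq:direct} has a unique weak solution, and
\[
\|w\|_{H^3(\Omega)}+\|w\|_{C^{0,1}(\R^2)}\le Cf,\qquad w\ge cf\ \text{ in }B_{\overline\sigma}(P_0)\subset\Omega,
\]
where $C,c,\overline\sigma>0$ depend only on $M_0,M_1,\Lambda,\overline\kappa,d_0$.
\end{prop}
\begin{proof}
The form $\cB$ is bounded and coercive on $H^3_0(\Omega)\subset C^{0,1}(\R^2)$. The Lax--Milgram theorem gives existence, uniqueness and the upper bound. Testing with a fixed bump function equal to $1$ at $P_0$ gives $\|w\|_{H^3}\ge c$. Thus $w(P_0)=\cB(w,w)\ge c$, and the Lipschitz bound completes the proof.
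\end{proof}

Let $D$ be an open set and $B$ a disc. We say that $w$ is a \emph{clamped solution in $(D,B)$ with source $F$} if $\zeta w\in H^3_0(D)$ for all $\zeta\in C_0^\infty(B)$, and $\cB(w,\varphi)=\int F\varphi$ for all $\varphi\in H_0^3(D)$ with compact support in $B$. If no source is mentioned, $F=0$. We set $w=0$ in $B\setminus D$.

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
Let $w$ be a clamped solution in $(D,B_{2r})$ with source $F$, and let $r\le1$. Then
\[
\sum_{j=0}^3r^{2j}\|\nabla^jw\|^2_{L^2(B_r)}+r^2\|w\|^2_{L^\infty(B_r)}\le C\|w\|^2_{L^2(B_{2r})}+Cr^6\int_{B_{2r}}|Fw|,
\]
where $C$ depends only on $\Lambda$ and on bounds for $|\Q|,|\Sb|,|\kappa|$.
\end{lem}
\begin{proof}
Scale to $r=1$, take a cutoff $\zeta$ between $B_1$ and $B_2$, and let $I_j=\|\zeta^j\nabla^jw\|_{L^2(B_2)}$. Testing with $\zeta^6w$ gives $I_3^2\le C(I_0+I_1+I_2)^2+C\int|Fw|$. Integration by parts gives $I_j^2\le CI_{j-1}(I_j+I_{j+1})$ for $j=1,2$. Young's inequality and the Sobolev embedding conclude the proof.
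\end{proof}

\section{The inverse problem}\label{sec:inv}

We assume in addition that, for some $s\in(0,1)$,
\begin{equation}\label{eq:apriori}
0\le\kappa_i\le\overline\kappa,\qquad[\kappa_i]_{s,\Omega}\le\overline\kappa,\qquad i=1,2 .
\end{equation}
The \emph{a priori data} are $M_0,M_1,\Lambda,\overline\kappa,d_0,s$, together with $\alpha$, $\rho_1$ and the openings of the vertices in case (a) below, and $\sigma$ in case (b).

\begin{theo}\label{thm:main}
Assume i)--iii) and \eqref{eq:apriori}, and let $w_i$ solve \eqref{eq:direct} with $\kappa=\kappa_i$. Suppose that either
\begin{itemize}
\item[(a)] $\Omega$ is a $C^{1,\alpha}$ polygon and $U=\Omega$, or
\item[(b)] $\Omega$ is of Lipschitz class and $U=\Omega_\sigma$ for some $\sigma>0$.
\end{itemize}
Then there are $\nu\ge0$ and $c_0>0$, depending only on the a priori data, such that
\begin{equation}\label{eq:order}
\sup_{B_r(x)}|w_1|\ge c_0f\,r^\nu\qquad\text{for all }x\in U,\ 0<r\le1 .
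\end{equation}
For any $\nu\ge0$ and $c_0>0$ satisfying \eqref{eq:order}, the inequality $\|w_1-w_2\|_{L^2(\Omega)}\le\epsilon f$ implies
\begin{equation}\label{eq:main}
\|\kappa_1-\kappa_2\|_{L^2(U)}\le C\epsilon^\beta,\qquad\beta=\frac{s}{6+s+\nu},
\end{equation}
where $C$ depends only on the a priori data, $\nu$ and $c_0$.
\end{theo}

The exponent obtained in \cite{AMRSV} is $s/(p(6+s))$, where $p>1$ is such that $|w_1|^{-2/(p-1)}$ has bounded local integrals. Such a bound implies \eqref{eq:order} with $\nu=p-1$. So in case (b) we get at least the exponent $s/(5+p+s)$, which is strictly larger.

The theorem rests on the following result, proved in Section \ref{sec:doub}. We write $H(x,r)=\|w\|_{L^2(B_r(x))}$.

\begin{prop}[Uniform doubling inequality]\label{prop:doubling}
In cases (a) and (b) there is $K\ge1$, depending only on the a priori data, such that the solution $w$ of \eqref{eq:direct} satisfies
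\[
H(x,2r)\le K\,H(x,r)\qquad\text{for all }x\in U,\ r>0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ refer to $w_1$. We have $H(x,r)\ge c$ when $r$ exceeds the diameter of $\Omega$. Iterating the doubling inequality gives \eqref{eq:order} with $\nu=\log_2K$.

Now let $\nu,c_0$ be any pair satisfying \eqref{eq:order}. Fix $x\in U$ and $r\le r_0:=\min\{1,\overline\sigma\}/9$, and write $H=H(x,r)$, $E=\Omega\cap B_{4r}(x)$. We claim that
\begin{equation}\label{eq:w1}
\sum_{j=0}^3r^j\|\nabla^jw_1\|_{L^2(B_{2r}(x))}+r\|w_1\|_{L^\infty(E)}\le CH .
\end{equation}
If $P_0\notin B_{8r}(x)$, this follows from Lemma \ref{lem:cacc} and the doubling inequality. Otherwise Proposition \ref{prop:direct} gives $H\ge cr$ and bounds the left side by $Cr$. In particular, \eqref{eq:order} and \eqref{eq:w1} give $H\ge cr^{1+\nu}$.

Put $k=\kappa_1-\kappa_2$ and $u=w_1-w_2$, and let $\cB_2$ be the form with coefficient $\kappa_2$. Then
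\begin{equation}\label{eq:diff}
\cB_2(u,\varphi)=-\int kw_1\varphi\qquad\text{for all }\varphi\in H^3_0(\Omega).
\end{equation}
Let $m$ be the mean of $k$ on $E$, and set
\[
I_1=r^{-5}H^{-1}\|u\|_{L^2(E)},\qquad I_2=\|k-m\|_{L^2(E)} .
\]
Take $\zeta\in C_0^\infty(B_{2r}(x))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r(x)$ and $|\nabla^j\zeta|\le Cr^{-j}$. Test \eqref{eq:diff} with $\zeta w_1$, and apply \eqref{eq:w1} to $w_1$ and Lemma \ref{lem:cacc} to $u$. This gives
\[
\Big|\int k\zeta w_1^2\Big|\le Cr^{-6}H\Big(\|u\|_{L^2(E)}+r^3\big(r^{-1}H\|k\|_{L^2(E)}\|u\|_{L^2(E)}\big)^{1/2}\Big).
\]
Also, by \eqref{eq:w1},
\[
|m|H^2\le|m|\int\zeta w_1^2\le\Big|\int k\zeta w_1^2\Big|+Cr^{-1}H^2I_2 .
\]
Therefore $r|m|\le C\big(I_1+(I_1\|k\|_{L^2(E)})^{1/2}+I_2\big)$. Since $\|k\|_{L^2(E)}\le Cr|m|+I_2$, Young's inequality yields $\|k\|_{L^2(E)}\le C(I_1+I_2)$. As $|E|\ge cr^2$, we have $I_2\le Cr^s[k]_{s,E}$. Thus
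\[
\|k\|_{L^2(E)}\le C\big(r^{-6-\nu}\|u\|_{L^2(E)}+r^s[k]_{s,E}\big).
\]
Square this and sum over a maximal $r$-separated set of points $x\in U$. The sets $E$ cover $U$ with bounded overlap, so
\[
\|k\|_{L^2(U)}\le C(r^{-6-\nu}\epsilon+r^s)\qquad\text{for }0<r\le r_0 .
\]
Choose $r=\epsilon^{1/(6+s+\nu)}$ if this is at most $r_0$. Otherwise \eqref{eq:main} follows from \eqref{eq:apriori}.
\end{proof}

\begin{prop}[Optimality of the exponent]\label{prop:sharp}
Let $\Omega=U=B_1$, $P_0=0$, $\Sb=0$, $q_1=1$, $q_2=0$ and $\frac12\le s<1$. Let $\kappa_1$ be a small positive constant. Then \eqref{eq:order} holds with $\nu=3$, and \eqref{eq:main} fails for every $\beta>s/(9+s)$.
\end{prop}
\begin{proof}
For $\kappa=0$, Boggio's formula \cite{GGS} shows that the solution is a positive multiple of
\[
|x|^4\int_1^{1/|x|}(y^2-1)^2\,\frac{dy}y\simeq(1-|x|)^3 .
\]
By elliptic regularity, $w_1$ differs from it by $O(\kappa_1)$ in $H^6(B_1)\subset C^3(\overline{B_1})$, and the difference has zero Dirichlet data. So $w_1\simeq(1-|x|)^3$ for small $\kappa_1$, and $\nu=3$ is admissible.

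Fix $0\ne\psi\in C_0^\infty(1,2)$. For small $c>0$ and large integers $n$ put
\[
\psi_n=c\,n^{-17/2-s}\psi\big(n(1-|x|)\big)\cos n\theta,\qquad w_2=w_1+\psi_n,\qquad k=\frac{(\Delta^3-\kappa_1)\psi_n}{w_2}.
\]
Then $w_2$ solves \eqref{eq:direct} with $\kappa_2=\kappa_1+k$. The support of $\psi_n$ has area $O(1/n)$, and on it $w_2\simeq n^{-3}$ and $|\nabla w_2|\le Cn^{-2}$. Hence $|k|+n^{-1}|\nabla k|\le Cc\,n^{1/2-s}$, and by interpolation $[k]_{s,\Omega}\le Cc$. Thus \eqref{eq:apriori} holds uniformly in $n$. Since $(\partial^2-1)^3\psi\not\equiv0$, we have $\|k\|_{L^2}\simeq n^{-s}$, while $\|w_1-w_2\|_{L^2}\simeq n^{-9-s}$.
\end{proof}

\section{The doubling inequality}\label{sec:doub}

\subsection{Normalization}

We say that the coefficients are \emph{$\eta$-small} on a set if ii) holds there with $|q_j|\le\Lambda$, and if $|\Sb|$, $|\kappa|$, the Lipschitz constants of the $q_j$ and the $\frac12$-H\"older seminorms of the $\nabla q_j$ are at most $\eta$.

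Use the coordinates $x=e^t(\cos\theta,\sin\theta)$ and fix $\omega\in(0,2\pi)$. In the \emph{boundary case}, $D$ is the set corresponding to
\[
\Sigma_g=\Big\{(t,\theta):t\in\R,\ -\frac\omega2+g_-(t)<\theta<\frac\omega2+g_+(t)\Big\},\qquad|g_\pm|+|g_\pm'|\le\eta .
\]
In the \emph{interior case}, $D=\R^2$ and $\Sigma_g=\R\times(\R/2\pi\mathbb Z)$. An \emph{$\eta$-configuration} consists of such a set $D$, of $\eta$-small coefficients on $D\cap B_{e^2}$, and of a clamped solution $w$ in $(D,B_{e^2})$. We then write $H(r)=\|w\|_{L^2(B_r)}$. Constants may depend on $\omega$ and $\Lambda$, and $\eta$ is always small in terms of these.

Suppose that $x_0$ is regular at scale $R\le1$, that $w$ is a clamped solution in $(\Omega,B_R(x_0))$, and that $r\le e^{-2}R$. After a rotation, $w(x_0+rx)$ solves the equation with coefficients $\Q$, $r^2\Sb$, $r^6\kappa$ evaluated at $x_0+rx$. Extending $g_\pm$ as constants for $t>2$, we obtain an $\eta$-configuration with
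\begin{equation}\label{eq:eta}
\eta\le C(r/R)^\alpha .
\end{equation}
At interior points this holds with $\alpha=1$.

In the boundary case we flatten $\Sigma_g$ by the usual regularized change of variables (cf.\ \cite{Ne}). Let $\Sigma=\R\times(-\frac\omega2,\frac\omega2)$, let $\varrho_h$ be a standard mollifier of radius $h$, and let $\zeta(\vartheta)$ be smooth, equal to $1$ near $\frac\omega2$ and to $0$ near $-\frac\omega2$. Put
\[
\Psi(t,\vartheta)=(t,\vartheta+G),\qquad G=\zeta(\vartheta)\,(g_+*\varrho_{\omega/2-\vartheta})(t)+(1-\zeta(\vartheta))\,(g_-*\varrho_{\omega/2+\vartheta})(t),
\]
and $d=\cos(\pi\vartheta/\omega)$. Then $|G|\le C\eta$ and $|\nabla^jG|\le C_j\eta\,d^{1-j}$ for $j\ge1$. So $\Psi:\Sigma\to\Sigma_g$ is a bi-Lipschitz diffeomorphism with Jacobian $1+O(\eta)$, and $\Psi^{-1}$ satisfies similar bounds. The chain rule and Hardy's inequality on the segments $t=\text{const}$ give
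\begin{equation}\label{eq:flat}
\|(\partial^\beta v)\circ\Psi-\partial^\beta(v\circ\Psi)\|_{L^2(\Sigma)}\le C\eta\sum_{j=1}^3\|d^{j-3}\nabla^jv\|_{L^2(\Sigma_g)}\le C\eta\|v\|_{H^3(\Sigma_g)}
\end{equation}
for multi-indices $|\beta|\le3$ and $v\in H_0^3(\Sigma_g)$. The same holds for $\Psi^{-1}$. Thus $v\mapsto v\circ\Psi$ is an isomorphism of $H^3_0(\Sigma_g)$ onto $H^3_0(\Sigma)$.

Regard $\vartheta$ and $d$ as functions of $x\in D$. For $|t|<2$ we have
\begin{equation}\label{eq:d}
d\simeq\dist(x,\partial D),\qquad|\nabla^jd|\le C_jd^{1-j},\qquad-\Delta\log d\ge c\,d^{-2}.
\end{equation}
The last inequality holds because
\[
-\Delta\log d=\frac{\pi^2}{\omega^2}\frac{|\nabla\vartheta|^2}{d^2}+\frac\pi\omega\tan\Big(\frac{\pi\vartheta}\omega\Big)\Delta\vartheta,\qquad|\nabla\vartheta|\ge c,\qquad|\Delta\vartheta|\le\frac{C\eta}d .
\]
In the interior case we set $d\equiv1$ and $\Sigma=\Sigma_g$.

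\subsection{A three discs inequality with almost optimal exponents}

The first lemma is the only place in this subsection where we use more about the boundary conditions than the Caccioppoli inequality.

\begin{lem}\label{lem:layer}
Given $b\in(0,1)$, $L\ge1$ and $\gamma>0$, there is $R>L$, depending only on these and on $\Lambda$, with the following property. Let $D$ be open with
\[
B_R\cap\{x_2>1/R\}\subset D\cap B_R\subset\{x_2>-1/R\},
\]
let $w$ be a clamped solution in $(D,B_R)$ with $R^{-1}$-small coefficients, and let $\ell\in\R^2$ satisfy $|\ell|\le1/b$ and $\ell_2\ge b$. Then
\[
\|w\|_{L^2(B_L)}\le\gamma\,\big\|e^{\ell\cdot x}(1+|x|)^{-6}w\big\|_{L^2(B_R)} .
\]
\end{lem}
\begin{proof}
Otherwise there are counterexamples $w_n,\ell_n$ with $R_n\to\infty$, $\|w_n\|_{L^2(B_L)}=1$, and weighted norms less than $1/\gamma$. By Lemma \ref{lem:cacc}, along a subsequence, $w_n\to u$ weakly in $H^3_{\rm loc}(\R^2)$ and strongly in $L^2_{\rm loc}$. We may also assume that $\ell_n\to\ell$ and that the tensors $\Q$ converge, locally uniformly in $\{x_2>0\}$, to a constant isotropic tensor. By \eqref{eq:affine}, the limit satisfies
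\[
u\ne0,\qquad u=0\text{ for }x_2<0,\qquad\Delta^3u=0\text{ for }x_2>0,\qquad e^{\ell\cdot x}(1+|x|)^{-6}u\in L^2 .
\]
We show that this is impossible.

Let $\varphi$ be smooth on $\{x_2\ge0\}$, rapidly decreasing with all its derivatives, and such that $\varphi=\partial_2\varphi=\partial_2^2\varphi=0$ on $x_2=0$. Test the equation with $e^{\ell\cdot x}\varphi$ times a cutoff of large radius, integrate by parts using the vanishing traces of $u$, and remove the cutoff. We obtain
\begin{equation}\label{eq:dual}
\int_{x_2>0}u\,e^{\ell\cdot x}F=0,\qquad F=e^{-\ell\cdot x}\Delta^3(e^{\ell\cdot x}\varphi).
\end{equation}
After Fourier transformation in $x_1$,
\[
\widehat F=(\partial_2+\mu_-)^3(\partial_2+\mu_+)^3\widehat\varphi,\qquad\mu_\pm=\ell_2\pm(\xi-i\ell_1).
\]
Prescribe $\widehat F=F_1(\xi)F_2(x_2)$ with $F_1\in C_0^\infty(-\ell_2,\infty)$ and $F_2\in C_0^\infty(0,\infty)$. First solve $(\partial_2+\mu_-)^3y=\widehat F$ with $y=0$ for large $x_2$. Then solve $(\partial_2+\mu_+)^3\widehat\varphi=y$ with zero Cauchy data at $x_2=0$. Since $\operatorname{Re}\mu_+\ge c>0$ on $\supp F_1$, the function $\widehat\varphi$ decays exponentially in $x_2$ with all its derivatives. So $\varphi$ is admissible in \eqref{eq:dual}.

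If $F_1\in C_0^\infty(-\infty,\ell_2)$, exchange $\mu_+$ and $\mu_-$. Because $\ell_2>0$, the two intervals cover $\R$. Hence \eqref{eq:dual} holds for all $F_1\in C_0^\infty(\R)$ and $F_2\in C_0^\infty(0,\infty)$. As $ue^{\ell\cdot x}$ is tempered, $u=0$, a contradiction.
\end{proof}

The second lemma compensates for the low regularity of the coefficients. With $\varrho_h$ now a mollifier in $\R^2$, set
\[
w_h=w*\varrho_h,\qquad w^*(x)=h^{-1}\|w\|_{L^2(B_{2h}(x))},
\]
so that $|\nabla^jw_h|\le C_jh^{-j}w^*$.

\begin{lem}\label{lem:moll}
If $w$ is a solution with $\eta$-small coefficients in $B_{2h}(x)\subset D$ and $h\le1$, then
\[
|\Delta^3w_h(x)|\le C|\nabla\Delta^2w_h(x)|+C\eta h^{-9/2}w^*(x).
\]
\end{lem}
\begin{proof}
Let $\Q_x$ and $a_x$ be the first-order Taylor polynomials of $\Q$ and $a$ at $x$. Test the equation with $\varphi=\varrho_h(x-\cdot)/a_x$. On $B_h(x)$ we have $|\nabla^j\varphi|\le Ch^{-2-j}$ and $|\Q-\Q_x|\le C\eta h^{3/2}$. By Lemma \ref{lem:cacc}, $\int_{B_h(x)}|\nabla^jw|\le Ch^{2-j}w^*(x)$ for $j\le3$. Hence
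\[
\Big|\int\Q_x\nabla^3w\cdot\nabla^3\varphi\Big|\le C\eta\,(h^{-9/2}+h^{-4}+1)\,w^*(x).
\]
By \eqref{eq:affine}, the integral equals
\[
-\Delta^3w_h(x)-\frac{3\nabla a(x)}{a(x)}\cdot\nabla\Delta^2w_h(x)-3\big\langle\nabla a(x)\cdot\nabla\Delta^2w,\widetilde\varphi\big\rangle,
\]
where $\widetilde\varphi=(1/a_x-1/a(x))\varrho_h(x-\cdot)$. Since $|\nabla^5\widetilde\varphi|\le Ch^{-6}$, the last term is at most $C\eta h^{-4}w^*(x)$ in modulus.
\end{proof}

\begin{prop}[Three discs inequality]\label{prop:three}
For every $\delta\in(0,\frac1{100}]$ there are $\eta_0,\tau_0>0$, depending only on $\delta,\omega,\Lambda$, such that every $\eta_0$-configuration satisfies
\begin{equation}\label{eq:three}
H(1)\le e^{25\delta\tau}\big(e^{\tau}H(e^{-1})+e^{-\tau}H(e)\big)\qquad\text{for all }\tau\ge\tau_0 .
\end{equation}
\end{prop}
\begin{proof}
Constants may now depend on $\delta$. We choose parameters in the order $L,h_0,\gamma,R,\eta_0,\tau_0$. Let
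\[
\phi=-t+\delta(2t^2-\theta^2),
\]
omitting $\theta^2$ in the interior case. For $|t|<2$ we have $|\phi+t|\le10\delta$, $\Delta\phi\ge c$ and $|\nabla\phi|\ge c$.

\medskip\noindent\emph{Step 1. A Carleman estimate away from the boundary.}
Put $W_j=e^{\tau\phi}d^{-j}$, $W=W_1$ and $Z=\tau^{1/2}+d^{-1}$. Let $u$ be real and smooth, with compact support in $D\cap\{|t|<2,\ d\ge L/\tau\}$. Unlabelled norms are in $L^2$.

We use the classical weighted inequality for $\bar\partial$ (see \cite{Ho}),
\[
\int e^{2\Phi}|\bar\partial v|^2\ge\frac12\int e^{2\Phi}\Delta\Phi\,|v|^2 ,
\]
which holds for compactly supported $v$ because $T=e^\Phi\bar\partial e^{-\Phi}$ satisfies $[T^*,T]=\frac12\Delta\Phi$. Take $v=\partial u$ and $\Phi=\log W_j$. By \eqref{eq:d}, $\Delta\Phi\ge cZ^2$, so
\begin{equation}\label{eq:dbar}
\|ZW_j\nabla u\|\le C\|W_j\Delta u\|,\qquad j=1,2,3 .
\end{equation}
Next, for $j\le4$ and $L$ large,
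\[
\divrg(W_j^2\nabla\phi)=W_j^2\Big(\Delta\phi+2\tau|\nabla\phi|^2-2j\frac{\nabla\phi\cdot\nabla d}d\Big)\ge c\tau W_j^2
\]
on $\supp u$. Multiplying by $u^2$ and integrating gives $\tau\|W_ju\|\le C\|W_j\nabla u\|$. Since $ZW_j=\tau^{1/2}W_j+W_{j+1}$, we get $\tau\|ZW_ju\|\le C\|W_j\Delta u\|$ for $j\le3$. Expanding $Z^i$, it follows that
\[
\tau\|Z^{i+1}Wu\|\le C\|Z^iW\Delta u\|,\qquad i=0,1,2 .
\]
Apply this to $\Delta^2u$, $\Delta u$ and $u$, and apply \eqref{eq:dbar} to $\Delta^2u$. The result is
\begin{equation}\label{eq:carl}
\tau^3\|Z^3Wu\|+\tau^{1/2}\|W\nabla\Delta^2u\|\le C\|W\Delta^3u\| .
\end{equation}
We fix $L$ so large that, in addition, a disc of radius $4/\tau$ centred in $\{|t|<2,\ d\ge L/\tau\}$ lies in $D$, and $d$ varies on it by at most $L/(2\tau)$.

\medskip\noindent\emph{Step 2. Application to $w$.}
Put $d_\tau=d+1/\tau$ and
\[
V=e^{\tau\phi}d_\tau^{-1}(\tau^{1/2}+d_\tau^{-1})^3 .
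\]
This weight varies by a bounded factor on discs of radius $4/\tau$, and $V\simeq Z^3W$ where $d\ge1/\tau$. Define subsets of $D$ by
\begin{gather*}
\mathcal A=\{-1-4\delta\le t\le1\},\qquad\mathcal T=\{-1-4\delta\le t\le-1\}\cup\{1-4\delta\le t\le1\},\\
\mathcal S=\{-1-3\delta\le t\le1-\delta,\ d\le3L/\tau\}.
\end{gather*}
Let $X,E,Y$ be the $L^2$ norms of $Vw$ on $\mathcal A,\mathcal T,\mathcal S$ respectively. In the interior case $\mathcal S$ is empty for large $\tau$.

Let $\chi=\chi_1(t)\chi_2(\tau d/L)$, with smooth cutoffs valued in $[0,1]$. Here $\chi_1=1$ on $[-1-\delta,1-3\delta]$ and $\supp\chi_1\subset(-1-2\delta,1-2\delta)$, while $\chi_2=0$ on $(-\infty,1]$ and $\chi_2=1$ on $[2,\infty)$. Then $|\nabla^j\chi|\le C\tau^j$. Let $h=h_0/\tau$ with $h_0\le1$, and $u=\chi w_h$. Lemma \ref{lem:moll} gives
\[
|\Delta^3u|\le C|\nabla\Delta^2u|+C\eta h^{-9/2}\chi w^*+Ch^{-6}w^*\mathbf 1_{\supp\nabla\chi}.
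\]
Insert this in \eqref{eq:carl}. The first term is absorbed for large $\tau$. On $\supp\chi$ we have $W\le C\tau^{-3/2}V$, and where also $d\le2L/\tau$ we have $W\le C\tau^{-3}V$. By Fubini's theorem, the norm of $Vw^*$ on a subset of $\supp\chi$ is at most $C$ times the norm of $Vw$ on its $2h$-neighbourhood. Therefore
\[
\|Vu\|\le C(h_0)\big(\eta X+Y+\tau^{3/2}E\big).
\]
On the other hand, Lemma \ref{lem:cacc} on discs of radius $1/\tau$ gives
\[
\|V\chi(w-w_h)\|\le Ch\|V\nabla w\|_{L^2(\supp\chi+B_h)}\le Ch_0X,
\]
with $C$ independent of $h_0$. Since $X\le\|V\chi w\|+Y+E$, we can fix $h_0$ so small that
\begin{equation}\label{eq:X}
X\le C_1\big(\eta X+Y+\tau^{3/2}E\big).
\end{equation}

\medskip\noindent\emph{Step 3. The boundary layer.}
Cover $\mathcal S$ by discs $B_{L'/\tau}(z_i)$, where $L'=CL$ and the points $z_i\in\partial D$ are $1/\tau$-separated and within distance $L'/\tau$ of $\mathcal S$. Fix one of them, $z$. Put $y=\tau(x-z)$, and rotate so that the $y_2$-axis is the inner normal to the corresponding side $\theta=\pm\omega/2$ of the exact sector.

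Because of the term $-\delta\theta^2$ in $\phi$, the vector $\ell=\nabla\phi(z)$ satisfies $\ell_2\ge b$ and $|\ell|\le1/b$ for small $\eta$, where $b>0$ depends only on $\delta,\omega$. Given $\gamma$, let $R$ be provided by Lemma \ref{lem:layer} for $b,L',\gamma$. In the variable $y$, the boundary near $z$ is a graph of slope $O(\eta)$. So the hypotheses of that lemma hold when $\eta$ is small and $\tau$ is large, in terms of $R$. For $\tau$ large, $B_{R/\tau}(z)\cap D\subset\mathcal A$ as well.

For $|y|\le R$ and $\tau\ge R^2$ we have $|\tau\phi(x)-\tau\phi(z)-\ell\cdot y|\le C$ and $1\le\tau d_\tau\le C(1+|y|)$. Hence, in $D$ and with constants independent of $R$,
\[
V\ge c\,\tau^4e^{\tau\phi(z)}e^{\ell\cdot y}(1+|y|)^{-4}\ \ \text{for }|y|\le R,\qquad V\le C\tau^4e^{\tau\phi(z)}\ \ \text{for }|y|\le L' .
\]
Lemma \ref{lem:layer} now gives
\[
\int_{D\cap B_{L'/\tau}(z_i)}V^2w^2\le C\gamma^2\int_{\mathcal A}(1+\tau|x-z_i|)^{-4}V^2w^2 .
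\]
Since $\sum_i(1+\tau|x-z_i|)^{-4}\le C$, we obtain $Y\le C_2\gamma X$, with $C_2$ independent of $\gamma$. Choose $\gamma$ with $C_1C_2\gamma\le\frac14$, and then $\eta_0$ so small that also $C_1\eta_0\le\frac14$. By \eqref{eq:X}, $X\le C\tau^{3/2}E$.

Finally, $ce^{\tau\phi}\le V\le C\tau^4e^{\tau\phi}$ and $|\phi+t|\le10\delta$. Thus
\[
\|w\|_{L^2(B_1\setminus B_{1/e})}\le C\tau^{11/2}e^{24\delta\tau}\big(e^\tau H(e^{-1})+e^{-\tau}H(e)\big),
\]
and \eqref{eq:three} follows for large $\tau$.
\end{proof}

\subsection{Doubling at small scales}

In the coordinates $(t,\theta)$,
\[
\Delta^3(e^{\tau t}v)=e^{(\tau-6)t}P_\tau v,\qquad P_\tau=\prod_{j=0}^2\big((\partial_t+\tau-2j)^2+\partial_\theta^2\big).
\]
Norms on $\Sigma$ and $\Sigma_g$ refer to the measure $dt\,d\theta$.

\begin{lem}\label{lem:mellin}
There are an infinite arithmetic progression $\mathcal N\subset[5,\infty)$ and constants $c,C>0$, depending only on $\omega$, such that
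\begin{equation}\label{eq:mellin}
\|v\|_{H^3(\Sigma_g)}\le C\tau^{12}\|P_\tau v\|_{H^{-3}(\Sigma_g)}
\end{equation}
for all $v\in H^3_0(\Sigma_g)$, whenever $\tau\in\mathcal N$ and $\eta\tau^{18}\le c$.
\end{lem}
\begin{proof}
\emph{Step 1. The ordinary differential operator.}
Let $\lambda=\tau+i\xi$, $\mu_j=\lambda-2j$ and $p_\lambda=\prod_{j=0}^2(\partial_\theta^2+\mu_j^2)$. We show that, for $\tau\in\mathcal N$ and all real $\xi$,
\begin{equation}\label{eq:ode}
\|v\|_{L^2}\le C\tau^3\|p_\lambda v\|_{L^2}
\end{equation}
for $v\in H^3_0$ of the cross-section with $p_\lambda v\in L^2$. On the circle, take for $\mathcal N$ the half-integers larger than $5$. Then \eqref{eq:ode} follows from Fourier series, since $|\mu_j\pm n|\ge\frac12$ for all integers $n$.

On the interval, which we translate to $(0,\omega)$, we may assume $\xi\ge0$ by conjugation. At the frequency $(\xi,\xi')$, the real part of the symbol of $-P_\tau$ is at least
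\begin{equation}\label{eq:symbol}
\tfrac12(\xi^2+\xi'^2)^3-C\tau^6 .
\end{equation}
Plancherel's theorem, applied to the zero extension of $v$, gives \eqref{eq:ode} for $\xi\ge C_0\tau$.

Let $0\le\xi\le C_0\tau$ and $F=p_\lambda v$. Let $T_j$ be the integral operator on $(0,\omega)$ with kernel $e^{i\mu_j|\theta-\theta'|}/(2i\mu_j)$. Then $v_0=T_0T_1T_2F$ solves $p_\lambda v_0=F$. From the kernels and the identity $v_0''=T_1T_2F-\mu_0^2v_0$ we get $\|v_0\|_{C^2}\le C\|F\|_{L^2}$.

The difference $v-v_0$ is a linear combination of the six functions $e^{i\mu_j\theta}\pm e^{i\mu_j(\omega-\theta)}$, which are bounded by $2$. Separate the parts that are even and odd about $\omega/2$. The boundary conditions become two linear systems, with right sides $O(\|F\|_{L^2})$ and matrices
\[
M_\pm=\Big((i\mu_j)^l\big(1\pm(-1)^l\,q\,e^{-2ij\omega}\big)\Big)_{l,j=0,1,2},\qquad q=e^{i\lambda\omega}.
\]
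The cofactors are $O(\tau^3)$, so it suffices to prove $|\det M_\pm|\ge c$. We have
\[
\det M_\pm=\sum_{l=0}^3A_l(\lambda)(\pm q)^l ,
\]
where the $A_l$ are polynomials of degree at most $3$. Here $A_0$ is the Vandermonde determinant of the numbers $i\mu_j$, a constant of modulus $16$. Hence
\[
\det M_\pm=A_0\prod_{l=1}^3\big(1\mp q\,z_l(\lambda)\big),
\]
where the $z_l$ are the roots of $A_0z^3+A_1z^2+A_2z+A_3$, and $|z_l|\le C\tau^3$. If $\xi\ge C_3\log\tau$ with $C_3$ large, then $|qz_l|\le\frac12$ and we are done.

Suppose $0\le\xi\le C_3\log\tau$. By Puiseux's theorem, as $\lambda\to\infty$ in the right half-plane, each $z_l$ either vanishes identically or equals $c_l\lambda^{\gamma_l}(1+o(1))$, with $c_l\ne0$ and $\gamma_l$ rational. In our range $\arg\lambda\to0$ as $\tau\to\infty$, so
\[
\arg(qz_l)=\tau\omega+\arg c_l+o(1).
\]
Choose $\tau_*$ so that the at most three numbers $\tau_*\omega+\arg c_l$ are at distance at least $\pi/6$ from $\pi\mathbb Z$. Let $\mathcal N$ consist of the sufficiently large terms of $\tau_*+\frac\pi\omega\mathbb N$. Then $|1\mp qz_l|\ge\sin(\pi/12)$, which proves \eqref{eq:ode}.

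\medskip\noindent\emph{Step 2. The exact strip.}
By \eqref{eq:symbol}, $C_4\tau^6-P_\tau$ is coercive on $H^3_0(\Sigma)$, uniformly in $\tau$, for a suitable $C_4$. Let $v\in H^3_0(\Sigma)$ and $F=P_\tau v$. Let $v_1\in H_0^3(\Sigma)$ solve $(P_\tau-C_4\tau^6)v_1=F$. Then $\|v_1\|_{H^3}\le C\|F\|_{H^{-3}}$ and $P_\tau(v-v_1)=-C_4\tau^6v_1$. Fourier transformation in $t$ and \eqref{eq:ode} give $\|v\|_{L^2}\le C\tau^9\|F\|_{H^{-3}}$. Using coercivity once more,
\[
\|v\|_{H^3}\le C\|F\|_{H^{-3}}+C\tau^3\|v\|_{L^2}\le C\tau^{12}\|F\|_{H^{-3}} .
\]

\noindent\emph{Step 3. The perturbed strip.}
The pairing $\langle P_\tau v,\psi\rangle$ is a sum of integrals $\int\partial^\beta v\,\partial^{\beta'}\psi$ with $|\beta|,|\beta'|\le3$ and constant coefficients of size $O(\tau^6)$. By \eqref{eq:flat}, it differs from $\langle P_\tau(v\circ\Psi),\psi\circ\Psi\rangle$ by at most $C\eta\tau^6\|v\|_{H^3}\|\psi\|_{H^3}$. This error is absorbed in the estimate of Step 2 when $\eta\tau^{18}$ is small.
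\end{proof}

\begin{prop}\label{prop:small}
There are $\tau_1,c_1>0$, depending only on $\omega,\Lambda$, with the following property. If an $\eta$-configuration and a number $\tau\in\mathcal N$ satisfy
\[
\tau\ge\tau_1,\qquad\eta\tau^{18}\le c_1,\qquad H(e)\le e^{\tau/4}H(1),
\]
then $H(2r)\le C_\tau H(r)$ for $0<r\le\frac12$, where $C_\tau$ depends only on $\tau,\omega,\Lambda$.
\end{prop}
\begin{proof}
Let $0<r\le1$. Take a cutoff $\chi(t)$ equal to $1$ on $[\log r-1,\frac13]$ and supported in $[\log r-2,\frac23]$, with derivatives bounded independently of $r$. Put $v=e^{-\tau t}\chi w\in H^3_0(\Sigma_g)$. For $\psi\in C_0^\infty(\Sigma_g)$ and $\varphi=e^{(4-\tau)t}\psi$,
\[
\langle P_\tau v,\psi\rangle=-\int\nabla^3(\chi w)\cdot\nabla^3\varphi\,dx .
\]
Up to terms supported in $\supp\nabla\chi$, the last integral equals $\int\nabla^3w\cdot\nabla^3(\chi\varphi)$. Let $\Q_0,a_0$ be the values of $\Q,a$ at a point of $D\cap B_1$. By \eqref{eq:affine} and the equation,
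\[
a_0\int\nabla^3w\cdot\nabla^3(\chi\varphi)=\int(\Q_0-\Q)\nabla^3w\cdot\nabla^3(\chi\varphi)-\Sb\nabla^2w\cdot\nabla^2(\chi\varphi)-\kappa w\chi\varphi .
\]
All coefficients on the right are $O(\eta)$. We express the derivatives of $\varphi$ through those of $\psi$ and, where $\chi=1$, the derivatives of $w$ through those of $v$. Each substitution costs at most a factor $C\tau^3$. Hence
\[
\|P_\tau v\|_{H^{-3}}\le C\tau^6\big(\eta\|v\|_{H^3}+\mathcal E\big),\qquad\mathcal E=\sum_{j=0}^3\big\||x|^{j-\tau-1}\nabla^jw\big\|_{L^2(\supp\nabla\chi,\,dx)} .
\]
For $c_1$ small, Lemma \ref{lem:mellin} gives $\|v\|_{H^3}\le C\tau^{18}\mathcal E$. By Lemma \ref{lem:cacc} and a covering argument,
\[
\mathcal E\le C\big(e^{2\tau}r^{-\tau-1}H(r)+e^{-\tau/3}H(e)\big).
\]
For $r\le\rho\le1$ we have $\rho^{-\tau-1}H(\rho)\le r^{-\tau-1}H(r)+\|v\|_{L^2(\Sigma_g)}$. Also $C\tau^{18}e^{-\tau/3}H(e)\le\frac12H(1)$ if $\tau_1$ is large. Therefore
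\[
\rho^{-\tau-1}H(\rho)\le C_\tau r^{-\tau-1}H(r)+\tfrac12H(1).
\]
The choice $\rho=1$ gives $H(1)\le2C_\tau r^{-\tau-1}H(r)$. The choice $\rho=2r$ then gives the claim.
\end{proof}

We can now join the two stages.

\begin{theo}[Doubling inequality at regular points]\label{thm:local}
Assume i)--iii) and $|\kappa|\le\overline\kappa$. There is $\sigma_0\in(0,1)$, depending only on $\omega,\alpha,M_0,M_1,\Lambda,\overline\kappa$, with the following property. Let $x_0\in\overline\Omega$ be regular at scale $R\le1$, with opening $\omega$ if $x_0\in\partial\Omega$. Let $w$ be a clamped solution in $(\Omega,B_R(x_0))$ such that
\[
0<H(x_0,R)\le N\,H(x_0,\sigma_0R).
\]
Then $H(x_0,2r)\le K\,H(x_0,r)$ for $0<r\le R/2$, where $K$ depends only on the quantities above and on $N$.
\end{theo}
\begin{proof}
Write $H(r)=H(x_0,r)$. Fix $\delta\in(0,\frac1{100}]$ with
\[
\frac{1+25\delta}{1-25\delta}\le e^{\alpha/20}.
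\]
By \eqref{eq:eta}, we can choose $\sigma_0\le e^{-2}$ so that Proposition \ref{prop:three} applies at every radius $r\le\sigma_0R$. Put
\[
r_j=\sigma_0Re^{-j},\qquad n_j=\log\frac{H(er_j)}{H(r_j)},
\]
so that $n_0\le\log N$. If $n_j$ is finite, apply \eqref{eq:three} at radius $r_j$ with $\tau=\tau_0+(n_j+\log2)/(1-25\delta)$. The outer term is then at most $\frac12H(r_j)$, so
\[
n_{j+1}\le\log2+(1+25\delta)\tau\le e^{\alpha/20}n_j+C .
\]
By induction, $n_j\le C(1+\log N)e^{\alpha j/20}$.

Let $\tau^{(j)}$ be the least element of $\mathcal N$ exceeding $4n_j+\tau_1$. At radius $r_j$ we have an $\eta_j$-configuration with $\eta_j\le Ce^{-\alpha j}$, and
\[
\eta_j\,(\tau^{(j)})^{18}\le C(1+\log N)^{18}e^{-\alpha j/10}.
\]
Fix $j$, depending only on $N$ and the other data, so that the right side is at most $c_1$. Proposition \ref{prop:small} gives the claim for $r\le r_j/2$. For $r_j/2\le r\le R/2$ we use
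\[
H(2r)\le H(R)\le Ne^{n_1+\dots+n_{j+1}}H(r_{j+1}),\qquad H(r_{j+1})\le H(r).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:doubling}}

Call $x$ a \emph{doubling point with constant $K$} if $H(x,2r)\le KH(x,r)$ for all $r>0$.

\medskip\noindent\emph{Step 1. Chains of discs.}
Use the interior case of \eqref{eq:three} with $\delta=\frac1{100}$, and optimize in $\tau$. There is $r_*>0$ such that
\[
\frac{H(y,r)}S\le C\Big(\frac{H(y,r/e)}S\Big)^{3/8}
\]
whenever $r\le r_*$, $B_{e^2r}(y)\subset\Omega\setminus\{P_0\}$ and $H(y,er)\le S$.

Suppose that $y,y'$ are joined by a path of length at most $Ar$, whose $e^2r$-neighbourhood lies in $\Omega\setminus\{P_0\}$, and that the $L^2$ norm of $w$ on this neighbourhood is at most $S$. Iterating along the path with steps $r/2$, we get
\begin{equation}\label{eq:chain}
H(y,r/e)\ge c'S\quad\Longrightarrow\quad H(y',r/e)\ge c''S,
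\end{equation}
where $c''>0$ depends only on $c'$, $A$ and the data.

\medskip\noindent\emph{Step 2. Points regular at a fixed scale.}
For every $\rho>0$ there is $c(\rho)>0$ such that
\begin{equation}\label{eq:lps}
H(y,\rho)\ge c(\rho)\qquad\text{for all }y\in\overline\Omega .
\end{equation}
Indeed, for $\rho\le1$ the set $\Omega\cap B_\rho(y)$ contains a disc $B_{c\rho}(y')$. If $y'\in B_{\overline\sigma/2}(P_0)$, use Proposition \ref{prop:direct}. Otherwise join $P_0$ to $y'$ by a path as in Section \ref{sec:not}. Apply \eqref{eq:chain} to the part of the path after its last exit from $B_{\overline\sigma/2}(P_0)$, with $S=\|w\|_{L^2(\Omega)}\le C$. The initial lower bound comes from Proposition \ref{prop:direct}.

By \eqref{eq:lps} and Theorem \ref{thm:local}, a point $y$ that is regular at scale $\rho\le1$, with $P_0\notin B_\rho(y)$, is a doubling point. Its constant depends only on $\rho$, its opening and the data. Points of $B_{\overline\sigma/2}(P_0)$ are doubling points by \eqref{eq:lps} and because $c\le w\le C$ in $B_{\overline\sigma}(P_0)$. This proves case (b).

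\medskip\noindent\emph{Step 3. Passing from a boundary point to nearby points.}
Let $x\in\partial\Omega$ be a doubling point with constant $K$. Let $y\in\overline\Omega$ with $0<R=|x-y|\le R_*$, where $R_*$ is small in terms of $M_0,M_1,d_0,r_*$. Suppose that $y$ is regular at scale $\rho_1R$. We claim that $y$ is a doubling point, with a constant depending only on $K$ and the data.

By Lemma \ref{lem:cacc}, $|w|\le CKR^{-1}H(x,R)$ in $B_R(x)$. Hence, for $\sigma_1=cK^{-2}$, the points within distance $\sigma_1R$ of $\partial\Omega$ contribute at most one half of $H(x,R)^2$.

Given $\rho\in(0,1]$, put $r=c\min\{\rho,\sigma_1\}R$ with $c$ small. Covering $B_R(x)\cap\Omega_{\sigma_1R}$ by discs of radius $r/e$, we find a point $y_0$ of this set with $H(y_0,r/e)\ge c(\rho,K)H(x,R)$. Join $y_0$ to the centre of a disc of radius $c\rho R$ contained in $\Omega\cap B_{\rho R}(y)$, by a path as in Section \ref{sec:not}. Its $e^2r$-neighbourhood lies in $\Omega\cap B_{CR}(x)$, which does not contain $P_0$. Apply \eqref{eq:chain} with $S=H(x,CR)\le C(K)H(x,R)$. We get
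\begin{equation}\label{eq:near}
H(y,\rho R)\ge c(\rho,K)\,H(x,R).
\end{equation}

We have $H(y,\rho_1R)\le H(x,2R)\le KH(x,R)$. So \eqref{eq:near} with $\rho=\sigma_0\rho_1$ verifies the hypothesis of Theorem \ref{thm:local} at $y$, at scale $\rho_1R$. This gives doubling at $y$ for radii $r\le\rho_1R/2$. For $\rho_1R/2\le r\le2R$, use $H(y,2r)\le K^3H(x,R)$ and \eqref{eq:near} with $\rho=\rho_1/2$. For $r\ge2R$,
\[
H(y,2r)\le H(x,4r)\le K^3H(x,r/2)\le K^3H(y,r).
\]
The claim is proved.

\medskip\noindent\emph{Step 4. Case (a).}
By Step 2, the vertices and the boundary points at distance at least $R_*$ from $\mathcal V$ are doubling points with a common constant. Step 3, with $x$ a nearest vertex, extends this to all of $\partial\Omega$. A second application of Step 3, with $x$ a nearest boundary point, covers $\Omega\setminus\Omega_{R_*}$. The set $\Omega_{R_*}$ is covered by case (b). \qed

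\section{Concluding remarks}

One static measurement determines the subgrade coefficient with H\"older stability on the whole nanoplate, including the clamped edge and its corners. Theorem \ref{thm:local} also gives strong unique continuation at the boundary: a clamped solution that vanishes to infinite order at a regular point vanishes near that point.

Three limitations remain. On a general Lipschitz domain we obtain only the interior estimate, since the second stage needs the boundary to approach a sector at a power rate. The a priori bound for $\nu$ is not explicit, since Lemma \ref{lem:layer} is proved by compactness. Finally, the isotropy of $\Q$ is used throughout Section \ref{sec:doub}, and we do not know whether H\"older stability persists without it.

\end{document}
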